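\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Unique continuation with critical drift]{On strong unique continuation for the half-Laplacian with critical drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Non-local operators, critical drift, strong unique continuation, oblique derivative problem, Carleman estimates}

\begin{abstract}
We show that in every dimension $d \geq 2$ a non-trivial solution of $(-\Delta)^{\frac12}u+b\cdot\nabla u=0$ with a real $C^\infty$ drift can vanish to infinite order at a point. The value of the drift at such a point can be any non-zero vector, and cannot be zero. In particular, strong unique continuation fails for harmonic functions that satisfy a smooth oblique derivative boundary condition.
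\end{abstract}

\maketitle

\section{Introduction and main result}

\textbf{1.~}We consider the equation
\begin{equation}
\label{eq}
(-\Delta)^{\frac12}u+b\cdot\nabla u+qu=0 \quad \text{ in } B,
\end{equation}
where $B\subset\mathbb R^d$ is an open ball centred at the origin, and $b:B\to\mathbb R^d$, $q:B\to\mathbb C$ are $C^\infty$. The drift is critical: it survives rescaling around a point, and so belongs to the principal part. By a solution we mean a function $u\in L^\infty(\mathbb R^d)\cap C^\infty(B)$ satisfying \eqref{eq}. (Smoothness is no restriction, since the principal symbol $|\xi|+ib\cdot\xi$ is elliptic.) A smooth function is \emph{flat} at a point if it vanishes there with all its derivatives. \emph{Strong unique continuation} holds at the origin if $u=0$ is the only solution that is flat there.

Let $U(x,z)$, $z>0$, be the Poisson extension of $u$. It is smooth up to $B\times\{0\}$, and \eqref{eq} becomes the classical oblique derivative problem
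\begin{equation}
\label{obl}
\Delta U=0 \ \text{ for } z>0, \qquad \partial_zU=b\cdot\nabla_xU+qU \ \text{ on } B\times\{0\}.
\end{equation}

Critical drifts appear in the quasi-geostrophic equation and in obstacle problems, and their regularity theory is well developed; see Caffarelli-Vasseur \cite{CV}, Silvestre \cite{S} and Fern\'andez-Real--Ros-Oton \cite{FR}. Strong unique continuation has been studied mostly without a drift. For $(-\Delta)^{\frac\alpha2}+q$, $0<\alpha<2$, it was proved by Fall-Felli \cite{FF} with a frequency function and by R\"uland \cite{R} with Carleman estimates, under various assumptions on $q$. Yu \cite{Y} treated fractional powers of operators with variable coefficients. For local problems, strong unique continuation at a boundary point is known under the Dirichlet, Neumann and Robin conditions; see Adolfsson-Escauriaza \cite{AE}, Dipierro-Felli-Valdinoci \cite{DFV} and Li \cite{Li}.

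When there is a drift, a solution that vanishes on an open subset of $B$ is still zero, because $u$ and $(-\Delta)^{\frac\alpha2}u$ then vanish together; see Ghosh-Salo-Uhlmann \cite{GSU}. This property is the basis of the work of Ceki\'c-Lin-R\"uland \cite{CLR} on the Calder\'on problem with subcritical drift ($\alpha>1$). Kow-Wang \cite{KW} proved unique continuation from infinity for the half-Laplacian with drift. To our knowledge, it has not been decided whether strong unique continuation holds for \eqref{eq} or \eqref{obl} when $d\geq2$, even for smooth and small $b$.

The results above suggest that it should hold. We show that it does not, and we find exactly which values of $b(0)$ allow it to fail.

\begin{theorem}
\label{thm}
Let $d\geq1$ and $b_0\in\mathbb R^d$.

{\rm(i)} Let $d\geq2$ and $b_0\neq0$. There exist a ball $B$, a drift $b\in C^\infty(B,\mathbb R^d)$ such that $b-b_0$ is flat at the origin, and a bounded real-valued $u\in C^\infty(\mathbb R^d)$ such that
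$$
(-\Delta)^{\frac12}u+b\cdot\nabla u=0\quad\text{ in }B,
$$
$u$ is flat at the origin, and $u$ does not vanish identically in any neighbourhood of the origin. If $d=2$, then $u$ is a Schwartz function. If $d\geq3$, then $b$ can be taken divergence-free.

{\rm(ii)} Let $d=1$ or $b_0=0$. Then for every $b\in C^\infty(B,\mathbb R^d)$ with $b(0)=b_0$ and every $q\in C^\infty(B,\mathbb C)$, a solution of \eqref{eq} that is flat at the origin vanishes a.e.\,on $\mathbb R^d$.
\end{theorem}

Since $b_0$ and $B$ can be taken small, no smallness condition on a $C^k$ norm of the drift restores strong unique continuation.

If $U$ solves \eqref{obl} and $U(\cdot,0)$ is flat at the origin, then so is $\partial_zU(\cdot,0)$. The identity $\partial_z^2U=-\Delta_xU$ then shows that $U$ is flat at the origin as a function of $(x,z)$. Our proof of (ii) uses \eqref{obl} only in a half-ball. We therefore have the following statement about harmonic functions.

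\begin{corollary}
Let $l_0\in\mathbb R^{d+1}$ be transversal to $\{z=0\}$. The following are equivalent.

{\rm(a)} There exist a smooth real vector field $l$ with $l(0)=l_0$ and a harmonic function $U\not\equiv0$ in a half-ball $\{|(x,z)|<r_0,\ z>0\}$, smooth up to $\{z=0\}$, such that $l\cdot\nabla U=0$ on $\{z=0\}$ and $U$ is flat at the origin.

{\rm(b)} $d\geq2$, and $l_0$ is not normal to $\{z=0\}$.
\end{corollary}

The dichotomy comes from the identity
$$
\bigl((-\Delta)^{\frac12}-b_0\cdot\nabla\bigr)\bigl((-\Delta)^{\frac12}+b_0\cdot\nabla\bigr)=-\Delta-(b_0\cdot\nabla)^2 .
$$
It shows that the equation carries two conformal structures: the Euclidean one, and that of the matrix $I+b_0\otimes b_0$. They coincide exactly when $d=1$ or $b_0=0$. In that case one Carleman weight serves both, which gives (ii). Otherwise we place sources in two thin sectors. The first source acts on the second sector through one structure, and the second acts on the first sector through the other. Each can be made to produce, in the other sector, a solution much larger than the source located there. Both sources are then absorbed into the drift.

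The closest earlier phenomenon is due to Alinhac \cite{Al}. He showed that a flat complex potential can destroy strong unique continuation for a differential operator having two simple non-real characteristic roots that are not conjugate. That result does not apply to real second order elliptic operators, which do have strong unique continuation (Aronszajn \cite{Ar}), nor to non-local operators. We do not glue local solutions; instead we evaluate the Green potential of the sources by contour integration. Defining a coefficient as an error divided by the solution or its derivatives is a classical device, see Pli\'s \cite{P}, and the use of Cauchy's theorem to produce functions with vanishing moments goes back to Stieltjes. For $d=1$, $q=0$, assertion (ii) is close to known boundary uniqueness theorems for holomorphic functions \cite{ABR,HK}. We include $d=1$ because it needs no separate argument.

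We do not determine the least regularity of $b$ for which (ii) holds. We also leave open whether the drift in (i) can be divergence-free when $d=2$.

\medskip

\textbf{2.~}We now define the sources. Let $d=2$ and $b_0=(\beta,0)$, $\beta>0$. Put
$$
k:=\frac{\beta}{\sqrt{1+\beta^2}},\qquad s:=\sqrt{1-k^2}\in\,]0,1[,\qquad K(x):=\frac1{|x|-kx_1}.
$$
Up to a constant factor, $K$ is the Green function of $(-\Delta)^{\frac12}+\beta\partial_1$. The second conformal structure has the complex coordinate
$$
\omega(x):=sx_1+ix_2,\qquad |\omega(x)|^2=|x|^2-k^2x_1^2 .
$$
We write $e_\sigma:=(\cos\sigma,\sin\sigma)$ and $\nu(\sigma):=|\omega(e_\sigma)|\in[s,1]$.

Let $I$ be a closed interval of angles of length less than $\pi$. Fix a smooth function $\gamma:I\to\mathbb C$, and a smooth $\eta\geq0$ supported in the interior of $I$ with $\int\eta=1$. With $\log$ denoting the principal branch, set
$$
E(w):=e^{-w^4},\qquad H_\sigma(\rho):=E\bigl(\log(-\rho)+\gamma(\sigma)\bigr),\qquad \rho\in\mathbb C\setminus[0,\infty[ .
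$$
Let $[H](\rho):=H(\rho+i0)-H(\rho-i0)$, $\rho>0$. The \emph{source} with data $(I,\gamma,\eta)$ is the function
\begin{equation}
\label{source}
f(\rho e_\sigma):=\rho^{-1}\eta(\sigma)\,[H_\sigma](\rho),\qquad \rho>0,\ \sigma\in I,
\end{equation}
extended by zero to the rest of $\mathbb R^2$. Put $c(\sigma):=e^{\Real\gamma(\sigma)}$.

To measure sizes near the origin we write
$$
x=re_\vartheta,\qquad L:=\log\frac1r,\qquad M_\lambda:=\exp\bigl(-L^4+4L^3\log\lambda\bigr),\quad\lambda>0.
$$
The notation $F\preceq G$ means that, for every $\varepsilon>0$, one has $|F|\leq e^{\varepsilon L^3}G$ for all sufficiently small $r$, uniformly in the remaining variables. Thus powers of $r$ and factors $e^{O(L^2)}$ do not affect $\preceq$.

\begin{proposition}
\label{prop1}
Let $f$ be given by \eqref{source}. Then $f$ and $K*f$ are Schwartz functions, and
\begin{equation}
\label{green}
\bigl((-\Delta)^{\frac12}+\beta\partial_1\bigr)(K*f)=2\pi s^{-2}f .
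\end{equation}
For every $j\geq0$ we have $\nabla^jf(x)\preceq M_{c(\vartheta)}$ if $\vartheta\in I$. For all $\vartheta$,
\begin{equation}
\label{upper}
\nabla^j(K*f)(x)\preceq M_{m(\vartheta)},\qquad m(\vartheta):=\max_{\sigma\in I}\ c(\sigma)\max\Bigl\{1,\frac{\nu(\vartheta)}{\nu(\sigma)}\Bigr\}.
\end{equation}
In particular, $K*f$ is flat at the origin.
\end{proposition}

The two entries of the inner maximum in \eqref{upper} correspond to the two conformal structures. Lemma \ref{lem} below shows that each of them is attained for a suitable $\gamma$.

\subsection*{Notations}
We denote by $\nabla^jv$ the array of partial derivatives of $v$ of order $j$. The letter $C$ stands for positive constants that may change from line to line. In the construction of the example, $O(\cdot)$ and $o(\cdot)$ refer to $r\downarrow0$ and are uniform in the angles.

\section{Proof of Proposition \ref{prop1}}

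We need three claims.

\begin{claim}
\label{c1}
Let $D$ be a partial derivative of order $j\geq0$. Then
$$
Df(\rho e_\sigma)=\rho^{-1}[H^D_\sigma](\rho),\qquad H^D_\sigma(\rho):=\rho^{-j}\,\Pi_D\bigl(\sigma,\log(-\rho)\bigr)H_\sigma(\rho),
$$
where $\Pi_D$ is a polynomial in its second argument, with coefficients that are smooth in $\sigma$ and supported in the interior of $I$. For $\lambda$ in a compact subset of $]0,\infty[$,
\begin{equation}
\label{Hsize}
\sup_{0<|\rho|\leq\lambda r}\bigl(|H_\sigma(\rho)|+|H'_\sigma(\rho)|+|H^D_\sigma(\rho)|\bigr)\preceq M_{\lambda c(\sigma)} .
\end{equation}
The function $f$ is Schwartz, and all its moments vanish.
\end{claim}

\begin{proof}
The formula for $Df$ follows by induction from $\nabla=e_\sigma\partial_\rho+\rho^{-1}e_{\sigma+\pi/2}\,\partial_\sigma$, because these operations commute with taking the jump. Next,
\begin{equation}
\label{modE}
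|E(w'+iw'')|=\exp\bigl(-w'^4+6w'^2w''^2-w''^4\bigr),\qquad w',w''\in\mathbb R .
\end{equation}
The imaginary part of $\log(-\rho)+\gamma(\sigma)$ is bounded, and its real part is $w'=\log(c(\sigma)|\rho|)$. Hence each function in \eqref{Hsize} is at most $C\exp(-w'^4+Cw'^2)$. This bound increases with $|\rho|$ for small $|\rho|$, and it equals $e^{O(L^2)}M_{\lambda c(\sigma)}$ at $|\rho|=\lambda r$. This proves \eqref{Hsize}.

The same bound decays faster than any power as $|\rho|\to0$ and as $|\rho|\to\infty$. So $f$ is Schwartz. Cauchy's theorem in $\mathbb C\setminus[0,\infty[$ gives $\int_0^\infty\rho^j[H_\sigma](\rho)\,d\rho=0$ for all integers $j$. In polar coordinates, this says that the moments of $f$ vanish.
\end{proof}

Taking $\lambda=1$ in \eqref{Hsize}, we obtain the asserted bound on $\nabla^jf$.

\begin{claim}
\label{c2}
$K*f$ is a Schwartz function and satisfies \eqref{green}.
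\end{claim}

\begin{proof}
By Claim \ref{c1}, $\hat f$ is flat at $\xi=0$. Therefore $\hat v:=\hat f/(|\xi|+i\beta\xi_1)$ defines a Schwartz function $v$, and $((-\Delta)^{\frac12}+\beta\partial_1)v=f$. We have $(|\xi|+i\beta\xi_1)^{-1}=\int_0^\infty e^{-t|\xi|-it\beta\xi_1}dt$. By Fubini's theorem and the formula for the Poisson kernel, $v$ is the convolution of $f$ with
$$
\frac1{2\pi}\int_0^\infty\frac{t\,dt}{(t^2+|x-tb_0|^2)^{\frac32}}=\frac{s^2}{2\pi}K(x).
$$
To evaluate the integral, note that its integrand has the antiderivative
$$
\frac{\beta x_1t-|x|^2}{(|x|^2+\beta^2x_2^2)\,(t^2+|x-tb_0|^2)^{\frac12}},
$$
and that $1+\beta^2=s^{-2}$.
\end{proof}

In polar coordinates,
\begin{equation}
\label{rays}
D(K*f)(x)=\int_I\int_0^\infty K(x-\rho e_\sigma)\,[H_\sigma^D](\rho)\,d\rho\,d\sigma .
\end{equation}
For $j=0$ we have $H^D_\sigma=\eta(\sigma)H_\sigma$. We continue the kernel in \eqref{rays} to complex $\rho$. Let $\vartheta-\sigma\notin\pi\mathbb Z$, and put
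$$
a:=re^{-i(\vartheta-\sigma)},\qquad p:=\frac{\omega(x)}{\omega(e_\sigma)},\qquad\text{so that}\quad |a|=r,\quad |p|=r\,\frac{\nu(\vartheta)}{\nu(\sigma)} .
$$
Neither $a$ nor $p$ is real. Using principal square roots, define
$$
R(\rho):=\rho\Bigl(1-\frac a\rho\Bigr)^{\frac12}\Bigl(1-\frac{\bar a}\rho\Bigr)^{\frac12},\qquad Q(\rho):=\nu(\sigma)^2(\rho-p)(\rho-\bar p).
$$
The function $R$ is holomorphic outside the segments $[0,a]$ and $[0,\bar a]$, which we call the cuts. For $\rho>0$ we have $R(\rho)=|x-\rho e_\sigma|$ and $Q(\rho)=|\omega(x-\rho e_\sigma)|^2$. Hence
\begin{equation}
\label{kernel}
\mathcal K(\rho):=\frac{R(\rho)+k(x_1-\rho\cos\sigma)}{Q(\rho)}
\end{equation}
equals $K(x-\rho e_\sigma)$ for $\rho>0$. Outside the cuts it is meromorphic, with at most simple poles at $p$ and $\bar p$, and it is bounded at infinity. On a cut, let $\mathcal J$ denote the boundary value of $\mathcal K$ from the right minus that from the left, as one looks away from the origin.

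\begin{claim}
\label{c3}
Let $H$ be $H_\sigma$ or $H^D_\sigma$, and put
$$
\mathcal R_\lambda:=\int_0^{\lambda r}\mathcal K\,[H]\,d\rho+\oint_{|\rho|=\lambda r}\mathcal KH\,d\rho ,
$$
with the circle oriented counterclockwise. Then $\int_0^\infty\mathcal K\,[H]\,d\rho-\mathcal R_\lambda$ equals

{\rm(a)} zero, if $\lambda r>\max\{r,|p|\}$;

{\rm(b)} $2\pi i\bigl(H(p)\Res_p\mathcal K+H(\bar p)\Res_{\bar p}\mathcal K\bigr)$, if $r<\lambda r<|p|$;

{\rm(c)} $\int_{\lambda a}^{a}\mathcal JH\,d\rho+\int_{\lambda\bar a}^{\bar a}\mathcal JH\,d\rho$, if $|p|<\lambda r<r$.
\end{claim}

\begin{proof}
Apply the residue theorem to $\mathcal KH$ in the region $\{|\rho|>\lambda r\}$, with the positive half-line and the cuts removed. Infinity contributes nothing, since $H$ decays rapidly. The endpoints $a$, $\bar a$ contribute nothing in case (c), since $\mathcal K$ is bounded near them.
\end{proof}

It remains to prove \eqref{upper}. Fix $0<\varepsilon<1$, and apply Claim \ref{c3}(a) in \eqref{rays} with
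$$
\lambda=(1+\varepsilon)\max\{1,\nu(\vartheta)/\nu(\sigma)\}\leq2/s .
$$
At most one value of $\sigma$ is excluded. On the circle $|\rho|=\lambda r$ we have $|\mathcal K|\leq C_\varepsilon/r$ by \eqref{kernel}. On the real segment we use
$$
\int_I\int_0^{2r/s}K(x-\rho e_\sigma)\,d\rho\,d\sigma\leq\frac1{1-k}\int_{|y|\leq2r/s}\frac{dy}{|y|\,|x-y|}\leq C .
$$
By \eqref{Hsize}, $D(K*f)(x)\preceq M_{(1+\varepsilon)m(\vartheta)}\leq e^{4\varepsilon L^3}M_{m(\vartheta)}$. Since $\varepsilon$ is arbitrary, \eqref{upper} follows. \hfill\qed

\section{Proof of Theorem \ref{thm}}

\subsection{Proof of (i)}
\label{sect_i}
After a rotation, $b_0=(\beta,0,\dots,0)$ with $\beta>0$. First let $d=2$. We use two sources $f_1$, $f_2$, with data
\begin{align*}
I_1&:=[\pi-\delta,\pi+\delta], & \gamma_1(\sigma)&:=\log(-\omega(e_\sigma))+i,\\
I_2&:=[\tfrac\pi2-\delta,\tfrac\pi2+\delta], & \gamma_2(\sigma)&:=\tfrac12\log s+i(\tfrac\pi2-\sigma)+i,
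\end{align*}
and any $\eta_1$, $\eta_2$ as in \eqref{source}. Thus $c_1=\nu$ and $c_2=s^{\frac12}$. Since $\nu(\pi)=s$ and $\nu(\frac\pi2)=1$, we can choose $\delta>0$ so small that
\begin{equation}
\label{delta}
\nu\leq s^{\frac34}\ \text{ on }I_1,\qquad \nu\geq s^{\frac18}\ \text{ on }I_2 .
\end{equation}
Finitely many further smallness conditions on $\delta$, depending only on $\beta$, appear in Section \ref{sect_lem}.

For $n=1,2$ put $u_n:=K*f_n$ and $\Gamma_n:=\{re_\vartheta: r>0,\ \vartheta\in I_n\}$. Define
$$
\ell:=s^{\frac12}\ \text{ on }\Gamma_1,\qquad \ell:=\nu(\vartheta)\ \text{ on }\Gamma_2 .
$$
By \eqref{delta}, the numbers $c(\vartheta)$ and $m(\vartheta)$ of Proposition \ref{prop1} are bounded as follows.
$$
\begin{array}{c|ccc}
 & \text{source in the sector} & u_1 & u_2\\ \hline
\Gamma_1 & s^{3/4} & s^{3/4} & s^{1/2}\\
\Gamma_2 & s^{1/2} & \nu(\vartheta) & s^{3/8}
\end{array}
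$$
Since $M_{s^{1/4}\ell}=s^{L^3}M_\ell$, we obtain for all $j\geq0$
\begin{equation}
\label{table}
|\nabla^jf_n|+|\nabla^ju_n|\preceq s^{L^3}M_\ell,\qquad \nabla^ju_{3-n}\preceq M_\ell\qquad\text{ on }\Gamma_n .
\end{equation}
The main point is that the second of these bounds is sharp.

\begin{lemma}
\label{lem}
If $\delta$ is sufficiently small, then for $n=1,2$ and all small $r$
$$
\min\bigl\{|u_{3-n}|,\ |\nabla\Real u_{3-n}|\bigr\}\geq e^{-CL^2}M_\ell\qquad\text{ on }\Gamma_n .
$$
\end{lemma}

We prove the lemma in Section \ref{sect_lem}. Set
$$
u:=\Real(u_1+u_2),\qquad f:=2\pi s^{-2}\Real(f_1+f_2),\qquad \Gamma:=\Gamma_1\cup\Gamma_2 .
$$
By Proposition \ref{prop1}, $u$ is a Schwartz function, it is flat at the origin, and
$$
(-\Delta)^{\frac12}u+b_0\cdot\nabla u=f\quad\text{ on }\mathbb R^2 .
$$
By \eqref{table} and Lemma \ref{lem}, there is a ball $B$ such that on $\Gamma\cap B$
\begin{equation}
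\label{final}
|\nabla u|\geq\tfrac12e^{-CL^2}M_\ell,\qquad \nabla^ju\preceq M_\ell,\qquad \nabla^jf\preceq s^{L^3}M_\ell .
\end{equation}
In particular, $u$ does not vanish identically near the origin. Define
$$
g:=-\frac{f\,\nabla u}{|\nabla u|^2}\ \text{ on }\Gamma\cap B,\qquad g:=0\ \text{ on }B\setminus\Gamma .
$$
Since $\eta_n$ is supported in the interior of $I_n$, the field $g$ is smooth in $B\setminus\{0\}$. Each derivative of $g$ is a finite sum of terms of the following form: one derivative of $f$, times a product of $2j+1$ derivatives of $u$, divided by $|\nabla u|^{2j+2}$. The factors $M_\ell$ cancel, so by \eqref{final} each derivative of $g$ is $\preceq s^{L^3}$. Since $s<1$, it tends to zero faster than any power of $r$. Hence $g\in C^\infty(B)$, and $g$ is flat at the origin. As $g\cdot\nabla u=-f$ in $B$, the drift $b:=b_0+g$ has the required properties.

Now let $d\geq3$. Regard the planar $u$ and $b=(b_1,b_2)$ as functions on $\mathbb R^d$ that do not depend on $x_3,\dots,x_d$. The Poisson extension of $u$ does not depend on these variables either. So the equation holds with the drift
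$$
\bigl(b_1,\ b_2,\ -x_3(\partial_1b_1+\partial_2b_2),\ 0,\dots,0\bigr).
$$
This field is divergence-free and differs from $b_0$ by a flat field. \hfill\qed

\begin{remark*}
One can also keep the drift constant. Take $u:=u_1+u_2$, and put $q:=-2\pi s^{-2}(f_1+f_2)/u$ on $\Gamma\cap B$ and $q:=0$ elsewhere. The same argument shows that $q$ is a smooth, flat, complex potential, and that $u$ is a flat solution of \eqref{eq} with $b\equiv b_0$.
\end{remark*}

\subsection{Carleman estimates}
In the rest of this section and in the appendix, $r:=|(x,z)|$ and
$$
\phi:=\log\frac1r+r^{\frac14}\Bigl(1+10^{-3}\,\frac zr\Bigr).
$$
For $\tau\geq1$ define
$$
\|F\|^2:=\int_{z>0}|F|^2e^{2\tau\phi}\,\frac{dx\,dz}{r^{d+1}},\qquad \|F\|_0^2:=\int_{z=0}|F|^2e^{2\tau\phi}\,\frac{dx}{r^d},
$$
$$
N_jv:=\sum_{i=0}^j\tau^{j-i}r^i|\nabla^i_{x,z}v|,\qquad N'_jv:=\sum_{i=0}^j\tau^{j-i}r^i|\nabla_x^iv| .
$$

\begin{proposition}
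\label{prop2}
Let $\mathcal L$ be a second order differential operator with smooth coefficients near $0\in\mathbb R^d$. Assume that its principal part is real and equals a positive multiple of $\Delta_x$ at the origin. There exist $r_1\in\,]0,1[$, $\tau_1$ and $C$ such that the following hold for all $\tau\geq\tau_1$ and $\kappa\in[0,2]$.

{\rm(a)} If $v$ is smooth on $\{z\geq0\}$, flat at the origin and supported in $\{r<r_1\}$, then
$$
\|r^{\kappa+\frac18}N_1v\|+\|r^{\kappa+\frac98}\partial_zv\|_0\leq C\tau^{-\frac12}\|r^{\kappa+2}\Delta v\|+C\|r^{\kappa-\frac18}N'_1v\|_0 .
$$

{\rm(b)} If $v$ is smooth on $\mathbb R^d$, flat at the origin and supported in $\{r<r_1\}$, then
$$
\|r^{\kappa+\frac18}N'_2v\|_0\leq C\tau^{\frac12}\|r^{\kappa+2}\mathcal Lv\|_0 .
$$
\end{proposition}

These estimates combine two known devices: a convexified logarithmic weight, as in H\"ormander \cite{H}, and a weight that increases into the domain, as in Lebeau-Robbiano \cite{LR} and Fursikov-Imanuvilov \cite{FI}. The exact powers of $r$ and $\tau$ matter to us, so we give a proof in Appendix \ref{app}.

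\subsection{Proof of (ii)}
Let $u$ be flat at the origin. As noted in the introduction, $U$ is then flat at the origin too. Put
$$
W:=\partial_zU-b\cdot\nabla_xU-qU,\qquad \mathcal L:=\Delta_x+(b\cdot\nabla_x+q)^2,
$$
where $b$ and $q$ do not depend on $z$. By \eqref{obl}, near the origin
\begin{equation}
\label{W}
|\Delta W|\leq C\bigl(|U|+|\nabla U|+|\nabla^2U|\bigr),\qquad W|_{z=0}=0,\qquad \partial_zW|_{z=0}=-\mathcal Lu .
\end{equation}
The principal part of $\mathcal L$ has the real matrix $I+b\otimes b$. Since $d=1$ or $b_0=0$, this matrix is a positive multiple of $I$ at the origin. So Proposition \ref{prop2} applies. We take $r_1$ smaller than the radius of $B$.

Let $0<r_0<r_1/2$. Fix a smooth radial cutoff $\chi$ that equals $1$ for $r\leq r_0$ and $0$ for $r\geq2r_0$. We apply Proposition \ref{prop2} to functions multiplied by $\chi$. In Steps 1--3 the norms are restricted to $\{r<r_0\}$. On $\{r_0\leq r\leq2r_0\}$ we have $\phi\leq\phi_0:=\log(1/r_0)+2$, so the contribution of this region is at most
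$$
\mathcal E:=C'\tau^3e^{\tau\phi_0}.
$$
Here $C'$ may depend on $U$ and $r_0$, but not on $\tau$. The constants $C$ below depend neither on $\tau$ nor on $r_0$.

\medskip

\textit{Step 1}. Apply (a) to $v=\chi W$ with $\kappa=1$. By \eqref{W}, the boundary term on the right vanishes, and $r^3|\Delta W|\leq CrN_2U$. Thus
$$
\tau^{\frac12}\|r^{2+\frac18}\mathcal Lu\|_0\leq C\|rN_2U\|+\mathcal E .
$$

\textit{Step 2}. Apply (b) to $v=\chi u$ with $\kappa=\frac18$:
$$
\|r^{\frac14}N_2'u\|_0\leq C\tau^{\frac12}\|r^{2+\frac18}\mathcal Lu\|_0+\mathcal E .
$$

\textit{Step 3}. Apply (a) to $v=\tau\chi U$ with $\kappa=\frac38$. Apply it also to $v=\chi\,\partial U$ with $\kappa=\frac{11}8$, where $\partial$ runs over the $d+1$ first order derivatives. These functions are harmonic for $r<r_0$. By the boundary condition in \eqref{obl}, we have $\tau N_1'U+rN_1'(\partial U)\leq CN_2'u$ on $\{z=0\}$. Summing the estimates, we get
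$$
\|r^{\frac12}N_2U\|\leq C\|r^{\frac14}N_2'u\|_0+\mathcal E .
$$

Together, the three steps give
$$
\|r^{\frac12}N_2U\|\leq C\|rN_2U\|+C\mathcal E\leq Cr_0^{\frac12}\|r^{\frac12}N_2U\|+C\mathcal E .
$$
The norms are finite because $U$ is flat. Fix $r_0$ so that $Cr_0^{1/2}\leq\frac12$. Then $\|r^{\frac12}U\|\leq2C\mathcal E$. On $\{r<e^{-3}r_0\}$ we have $\phi\geq\phi_0+1$. Letting $\tau\to\infty$, we conclude that $U=0$ there. Since $U$ is real analytic for $z>0$, it vanishes identically. Hence $u=0$ a.e. \hfill\qed

\section{Proof of Lemma \ref{lem}}
\label{sect_lem}

We return to the notation of Section \ref{sect_i}. Here $x\in\Gamma_n$ and $\sigma\in I_{3-n}$, so the angle between $x$ and $e_\sigma$ is close to $\frac\pi2$. We call $(\vartheta,\sigma)$ \emph{central} if both angles are the midpoints of their intervals. We will use Claim \ref{c3} with $H=H_\sigma$ and a fixed $\lambda$, together with two observations.

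First,
\begin{equation}
\label{rem}
|\mathcal R_\lambda|+|\nabla_x\mathcal R_\lambda|\preceq M_{\lambda c(\sigma)},
\end{equation}
provided that $\lambda$ stays away from $1$ and from $|p|/r$. Indeed, after the substitution $\rho=r\rho'$, the form $\mathcal K\,d\rho$ does not depend on $r$. It is smooth in $\vartheta$ on the segment $0\leq\rho'\leq\lambda$. The positive half-line and the cuts divide the circle $|\rho'|=\lambda$ into at most three arcs. Their endpoints depend smoothly on $\vartheta$, and on each arc the form is smooth up to the endpoints. A derivative in $r$ falls on $H_\sigma(r\rho')$. So \eqref{rem} follows from \eqref{Hsize}.

Second, for $w=-L+O(1)$ we have
\begin{equation}
\label{Eprime}
E'(w)=4L^3\bigl(1+O(L^{-1})\bigr)E(w).
\end{equation}
For such $w$ and small $r$, \eqref{modE} also gives
\begin{equation}
\label{conj}
|E(\tilde w)|\leq e^{-L^2}|E(w)|\quad\text{ if }\ \Real\tilde w=\Real w,\ \ |\Imag\tilde w|\leq1,\ \ \Imag w\geq2 .
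\end{equation}
The summand $i$ in $\gamma_1$ and $\gamma_2$ is there so that \eqref{conj} separates a singularity of $\mathcal K$ from its complex conjugate.

\begin{claim}
\label{c4}
Let $w_1(x):=\log\omega(x)+i$. There is a smooth function $A_1$ without zeros on $I_2$ such that on $\Gamma_2$
$$
u_1=E(w_1)\bigl(A_1(\vartheta)+o(1)\bigr),\qquad \nabla u_1=4L^3E(w_1)\bigl(A_1(\vartheta)\nabla w_1+o(r^{-1})\bigr).
$$
\end{claim}

\begin{proof}
By \eqref{delta}, $|p|/r\geq s^{-5/8}$. We use Claim \ref{c3}(b) with $\lambda=s^{-1/4}$. By \eqref{rem}, the term $\mathcal R_\lambda$ and its gradient are $\preceq M_{s^{1/2}}$. They are negligible, because \eqref{modE} gives
\begin{equation}
\label{E1}
|E(w_1)|\geq e^{-CL^2}M_{\nu(\vartheta)},
\end{equation}
and $\nu(\vartheta)\geq s^{1/8}$.

The residues of $\mathcal K$ at $p$ and $\bar p$ are smooth functions of $(\vartheta,\sigma)$ and do not depend on $r$. At the central angles, $x=(0,r)$, $e_\sigma=(-1,0)$, $a=ir$ and $p=-ir/s$. There $R(p)=p(1+s)^{\frac12}(1-s)^{\frac12}=kp$, and so
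$$
\Res_p\mathcal K=\frac{kp+kp}{s^2(p-\bar p)}=\frac k{s^2}>0 .
$$
Hence, for small $\delta$, the function $A_1(\vartheta):=2\pi i\int\eta_1(\sigma)\Res_p\mathcal K\,d\sigma$ has no zeros on $I_2$.

By the choice of $\gamma_1$,
$$
\log(-p)+\gamma_1(\sigma)=w_1(x)\qquad\text{ for all }\sigma\in I_1 .
$$
Thus the pole $p$ contributes exactly $A_1(\vartheta)E(w_1)$ to $u_1$. By \eqref{Eprime}, the gradient of this term has the asserted form.

The point $\tilde w:=\log(-\bar p)+\gamma_1(\sigma)$ has the same real part as $w_1$, and $\nabla_x\tilde w=O(r^{-1})$. At the central angles $\Imag w_1=1+\frac\pi2$ and $\Imag\tilde w=1-\frac\pi2$. So \eqref{conj} applies for small $\delta$. Together with \eqref{Eprime}, it shows that the contribution of $\bar p$ and its gradient are negligible.
\end{proof}

\begin{claim}
\label{c5}
Let $w_2(x):=\log(s^{\frac12}r)+i(\frac{3\pi}2-\vartheta+1)$. There is a smooth function $A_2$ without zeros on $I_1$ such that on $\Gamma_1$
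\begin{align*}
u_2&=(4L^3)^{-\frac32}E(w_2)\bigl(A_2(\vartheta)+o(1)\bigr),\\
\nabla u_2&=(4L^3)^{-\frac12}E(w_2)\bigl(A_2(\vartheta)\nabla w_2+o(r^{-1})\bigr).
\end{align*}
\end{claim}

\begin{proof}
Now $|p|/r\leq s^{5/8}$. We use Claim \ref{c3}(c) with $\lambda=s^{1/4}$. By \eqref{rem}, the term $\mathcal R_\lambda$ and its gradient are $\preceq M_{s^{3/4}}$. They are negligible, because
\begin{equation}
\label{E2}
|E(w_2)|\geq e^{-CL^2}M_{s^{1/2}} .
\end{equation}

Parametrize the first cut by $\rho=ya$, $\lambda\leq y\leq1$. The two boundary values of $(1-a/\rho)^{\frac12}$ there are $\pm i\sqrt{(1-y)/y}$. By \eqref{kernel},
$$
\mathcal J\,d\rho=\sqrt{1-y}\;h(y,\vartheta,\sigma)\,dy,\qquad h:=\pm\frac{2i\sqrt y\,a^2}{Q(ya)}\Bigl(1-\frac{\bar a}{ya}\Bigr)^{\frac12},
$$
with a fixed sign. The function $h$ does not depend on $r$. It is smooth, since $\bar a/a$ is close to $-1$ and $|p|<\lambda r$. At the central angles, $a=-ir$ and $Q(\rho)=\rho^2+s^2r^2$, so $h=\pm2\sqrt2\,i/k^2$ at $y=1$. Hence, for small $\delta$, the smooth function $J(y,\vartheta):=\int\eta_2(\sigma)h(y,\vartheta,\sigma)\,d\sigma$ satisfies $J(1,\vartheta)\neq0$ on $I_1$.

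By the choice of $\gamma_2$,
$$
\log(-ya)+\gamma_2(\sigma)=w_2(x)+\log y\qquad\text{ for all }\sigma\in I_2 .
$$
Thus the first cut contributes to $u_2$ the term
$$
T(x):=\int_\lambda^1\sqrt{1-y}\;J(y,\vartheta)\,E\bigl(w_2(x)+\log y\bigr)\,dy .
$$
Substitute $y=\exp(-t/(4L^3))$. By \eqref{Eprime}, the ratio $E(w_2+\log y)/E(w_2)$ tends to $e^{-t}$ as $r\downarrow0$. For small $r$, its modulus is at most $e^{-t/2}$ on the whole range of integration. By dominated convergence,
$$
T=(4L^3)^{-\frac32}E(w_2)\bigl(A_2(\vartheta)+o(1)\bigr),\qquad A_2(\vartheta):=J(1,\vartheta)\int_0^\infty t^{\frac12}e^{-t}dt .
$$
In $\nabla T$, the derivative falls either on $E$ or on $J$. In the first case it produces the factor $4L^3(1+O(L^{-1}))\nabla w_2$, and in the second a factor $O(r^{-1})$. So the same computation gives the asserted form for $\nabla T$.

On the second cut, the argument of $E$ is $\tilde w+\log y$, where $\tilde w:=\log(-\bar a)+\gamma_2(\sigma)$. We have $\Real\tilde w=\Real w_2$ and $\nabla_x\tilde w=O(r^{-1})$. At the central angles $\Imag w_2=1+\frac\pi2$ and $\Imag\tilde w=1-\frac\pi2$. For small $\delta$, \eqref{conj} applies for each $y$. It shows that this contribution and its gradient are negligible.
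\end{proof}

The lower bounds on $|u_1|$ and $|u_2|$ now follow from \eqref{E1} and \eqref{E2}. For the gradients, note that
$$
\nabla w_1=\frac{(s,\,i)}{\omega(x)},\qquad \nabla w_2=\frac{(1,\,-i)}{x_1-ix_2}.
$$
Therefore, for $n=1,2$,
$$
|\Real(\zeta\,\nabla w_n)|\geq\frac{s|\zeta|}r\qquad\text{ for every }\zeta\in\mathbb C .
$$
So taking the real part cannot cancel the leading terms of $\nabla u_1$ and $\nabla u_2$ in Claims \ref{c4} and \ref{c5}. Using \eqref{E1} and \eqref{E2} once more, we obtain the lemma. \hfill\qed

\appendix

\section{Proof of Proposition \ref{prop2}}
\label{app}

We treat both parts together. In (a), let $n:=d+1$, $P:=\Delta$, and let $\Sigma$ be the closed upper unit hemisphere. In (b), let $n:=d$, let $\Sigma$ be the unit sphere (two points if $d=1$), and let $P$ be $\mathcal L$ normalized so that its principal part at the origin is $\Delta_x$.

Put $t:=\log(1/r)$ and $\mu:=r^{\frac14}=e^{-t/4}$. Let $g_0$ be the product metric on $\mathbb R\times\Sigma$. Its volume element is $r^{-n}$ times the Euclidean one. With $c_n:=\frac{n-2}2$,
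$$
e^{-c_nt}r^2Pe^{c_nt}=\Delta_g-c_n^2+\mathcal D .
$$
In (a), $g=g_0$ and $\mathcal D=0$. In (b), $g$ is a Riemannian metric such that $g-g_0$ and its derivatives are $O(e^{-t})$, and $\mathcal D$ is a first order operator with coefficients $O(e^{-t})$. From now on, derivatives and integrals refer to $g$, and $t$ and $\tau$ are large. Set
$$
\psi:=\phi+\frac{c_n-\kappa}\tau\,t,\qquad w:=e^{\tau\phi}r^\kappa v,\qquad F:=e^{\tau\phi}r^{\kappa+2}Pv .
$$
Since $v$ is flat, $w$ and its derivatives decay faster than any exponential as $t\to\infty$. We have $F=e^{\tau\psi}(\Delta_g-c_n^2+\mathcal D)e^{-\tau\psi}w$. Therefore
\begin{equation}
\label{split}
|F-Sw-Aw|\leq C\mu\bigl(\tau|w|+|\nabla w|\bigr),
\end{equation}
where
$$
S:=\Delta_g+V,\qquad A:=-2\tau\nabla\psi\cdot\nabla-\tau G,
$$
$$
V:=\tau^2|\nabla\psi|^2-c_n^2,\qquad G:=\Delta_g\psi+\frac\mu{16}.
$$
The operators $S$ and $A$ are real, so in the next computation we may treat the real and imaginary parts of $w$ separately. Let $\partial$ denote the boundary $\{z=0\}$, which is present only in (a), and let $\mathbf n$ be its outward normal. Integration by parts gives
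\begin{align*}
\frac1\tau\int Sw\,Aw=&\int\Bigl(2\nabla^2\psi(\nabla w,\nabla w)+\frac\mu{16}|\nabla w|^2+w\,\nabla G\cdot\nabla w\Bigr)\\
&+\int\Bigl(2\tau^2\nabla^2\psi(\nabla\psi,\nabla\psi)-\frac\mu{16}V\Bigr)w^2\\
&+\int_\partial\Bigl(\psi_{\mathbf n}|\nabla w|^2-2w_{\mathbf n}\nabla\psi\cdot\nabla w-Gww_{\mathbf n}-V\psi_{\mathbf n}w^2\Bigr).
\end{align*}

The Hessian of $\mu z/r$ on the cylinder has norm at most $2\mu$. Hence $\nabla^2\psi$ differs from $\frac\mu{16}dt^2$ by a form of norm at most $2\cdot10^{-3}\mu+O(e^{-t})$. Also,
$$
\nabla\psi=\partial_t+O(\mu+\tau^{-1}),\qquad |G|+|\nabla G|\leq C\mu .
$$
It follows that the sum of the two interior integrands is at least $\frac\mu{32}(|\nabla w|^2+\tau^2w^2)$.

On the boundary, $\psi_{\mathbf n}=-10^{-3}\mu$. Let $\nabla'$ denote the tangential gradient. The coefficient of $w_{\mathbf n}^2$ in the boundary integrand is $-\psi_{\mathbf n}>0$. By Young's inequality, this integrand is at least
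$$
\tfrac12\,10^{-3}\mu\,w_{\mathbf n}^2-C\mu^{-1}\bigl(|\nabla'w|^2+\tau^2w^2\bigr).
$$
Now use $2\int Sw\,Aw\leq\int(Sw+Aw)^2$ and \eqref{split}. For large $\tau$ the error in \eqref{split} is absorbed, and we obtain
\begin{equation}
\label{cyl}
\begin{split}
\int\mu\bigl(|\nabla w|^2&+\tau^2|w|^2\bigr)+\int_\partial\mu|w_{\mathbf n}|^2\\
&\leq\frac C\tau\int|F|^2+C\int_\partial\mu^{-1}\bigl(|\nabla'w|^2+\tau^2|w|^2\bigr).
\end{split}
\end{equation}

The quantity $\tau|w|+|\nabla w|$ is comparable to $e^{\tau\phi}r^\kappa N_1v$, and likewise for tangential derivatives. On the boundary, $e^{\tau\phi}r^{\kappa+1}|\partial_zv|\leq|w_{\mathbf n}|+\tau|w|$. Since $\mu^{\frac12}=r^{\frac18}$, the estimate \eqref{cyl} gives (a).

In (b) there are no boundary terms. By \eqref{split},
$$
|\Delta_gw|\leq|F|+C\bigl(\tau^2|w|+\tau|\nabla w|\bigr).
$$
The metric $g$ has bounded curvature. Applying Bochner's formula to $\mu^{\frac12}w$ and then using \eqref{cyl}, we get
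$$
\int\mu|\nabla^2w|^2\leq C\int\mu\bigl(|\Delta_gw|^2+|\nabla w|^2+|w|^2\bigr)\leq C\tau\int|F|^2 .
$$
Adding \eqref{cyl} multiplied by $\tau^2$, and using
$$
e^{\tau\phi}r^\kappa N_2'v\leq C\bigl(|\nabla^2w|+\tau|\nabla w|+\tau^2|w|\bigr),
$$
we obtain (b). \hfill\qed

\begin{thebibliography}{99}

\bibitem{AE} V.~Adolfsson and L.~Escauriaza, $C^{1,\alpha}$ domains and unique continuation at the boundary, \emph{Comm. Pure Appl. Math.} \textbf{50} (1997), 935--969.

\bibitem{Al} S.~Alinhac, Non-unicit\'e pour des op\'erateurs diff\'erentiels \`a caract\'eristiques complexes simples, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{13} (1980), 385--393.

\bibitem{ABR} S.~Alinhac, M.\,S.~Baouendi and L.\,P.~Rothschild, Unique continuation and regularity at the boundary for holomorphic functions, \emph{Duke Math. J.} \textbf{61} (1990), 635--653.

\bibitem{Ar} N.~Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, \emph{J. Math. Pures Appl.} \textbf{36} (1957), 235--249.

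\bibitem{CV} L.~Caffarelli and A.~Vasseur, Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation, \emph{Ann. of Math.} \textbf{171} (2010), 1903--1930.

\bibitem{CLR} M.~Ceki\'c, Y.-H.~Lin and A.~R\"uland, The Calder\'on problem for the fractional Schr\"odinger equation with drift, \emph{Calc. Var. Partial Differential Equations} \textbf{59} (2020), Paper 91.

\bibitem{DFV} S.~Dipierro, V.~Felli and E.~Valdinoci, Unique continuation principles in cones under nonzero Neumann boundary conditions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{37} (2020), 785--815.

\bibitem{FF} M.\,M.~Fall and V.~Felli, Unique continuation property and local asymptotics of solutions to fractional elliptic equations, \emph{Comm. Partial Differential Equations} \textbf{39} (2014), 354--397.

\bibitem{FR} X.~Fern\'andez-Real and X.~Ros-Oton, The obstacle problem for the fractional Laplacian with critical drift, \emph{Math. Ann.} \textbf{371} (2018), 1683--1735.

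\bibitem{FI} A.\,V.~Fursikov and O.\,Yu.~Imanuvilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{GSU} T.~Ghosh, M.~Salo and G.~Uhlmann, The Calder\'on problem for the fractional Schr\"odinger equation, \emph{Anal. PDE} \textbf{13} (2020), 455--475.

\bibitem{H} L.~H\"ormander, Uniqueness theorems for second order elliptic differential equations, \emph{Comm. Partial Differential Equations} \textbf{8} (1983), 21--64.

\bibitem{HK} X.~Huang and S.\,G.~Krantz, A unique continuation problem for holomorphic mappings, \emph{Comm. Partial Differential Equations} \textbf{18} (1993), 241--263.

\bibitem{KW} P.-Z.~Kow and J.-N.~Wang, Landis-type conjecture for the half-Laplacian, \emph{Proc. Amer. Math. Soc.} \textbf{151} (2023).

\bibitem{LR} G.~Lebeau and L.~Robbiano, Contr\^ole exact de l'\'equation de la chaleur, \emph{Comm. Partial Differential Equations} \textbf{20} (1995), 335--356.

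\bibitem{Li} Z.~Li, Unique continuation for Robin problems with non-smooth potentials, \emph{J. Funct. Anal.} \textbf{288} (2025).

\bibitem{P} A.~Pli\'s, On non-uniqueness in Cauchy problem for an elliptic second order differential equation, \emph{Bull. Acad. Polon. Sci.} \textbf{11} (1963), 95--100.

\bibitem{R} A.~R\"uland, Unique continuation for fractional Schr\"odinger equations with rough potentials, \emph{Comm. Partial Differential Equations} \textbf{40} (2015), 77--114.

\bibitem{S} L.~Silvestre, On the differentiability of the solution to an equation with drift and fractional diffusion, \emph{Indiana Univ. Math. J.} \textbf{61} (2012), 557--584.

\bibitem{Y} H.~Yu, Unique continuation for fractional orders of elliptic equations, \emph{Ann. PDE} \textbf{3} (2017), Paper 16.

\end{thebibliography}

\end{document}
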